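\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\area}{area}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{The optimal systolic area of a surface in homotopy and in homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on every closed surface other than the sphere, the best constant in the systolic inequality for Riemannian metrics is the same for the homology systole as for the homotopy systole. For orientable surfaces this was conjectured by Akrout and Muetzel. We also show that a metric whose two systoles differ misses the best constant by a definite amount, and deduce that the optimal systolic area is strictly subadditive under connected sums.
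\end{abstract}

\maketitle

\section{Introduction}

A closed Riemannian surface $S$ which is not a sphere has two systoles. The homotopy systole $\sys(S)$ is the length of a shortest non-contractible closed curve, and the homology systole $\sys^h(S)$ is the length of a shortest closed curve which is non-trivial in homology. We use coefficients in $\Z/2\Z$ throughout, so $\sys^h(S)$ is the length of a shortest non-separating simple closed curve. (On an orientable surface, integer coefficients give the same number.) Both systoles are controlled by the area, and for a given topological surface $\Sigma$ the best constants are the optimal systolic areas
$$
\sigma(\Sigma)=\inf_S \frac{\area(S)}{\sys(S)^2},\qquad \sigma^h(\Sigma)=\inf_S \frac{\area(S)}{\sys^h(S)^2},
$$
where $S$ runs over all Riemannian metrics on $\Sigma$. We write $\sigma_g$ and $\sigma^h_g$ when $\Sigma$ is orientable of genus $g$. Classical theorems of Loewner, Pu \cite{pu} and Bavard \cite{ba} determine $\sigma$ for the torus, the projective plane and the Klein bottle. For a general surface one only has estimates. By work of Gromov \cite{gr83,gr96} and of Buser and Sarnak \cite{bs}, both $\sigma_g$ and $\sigma^h_g$ are of order $g/\log^2 g$, but the known upper and lower bounds differ by a multiplicative constant.

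Since $\sys\leq\sys^h$, we have $\sigma^h\leq\sigma$. The two systoles can be very far apart, as one sees by joining two surfaces with a thin neck, and the question is whether short separating curves of this kind can be used to save area. In constant curvature they cannot: Parlier \cite{pa12} proved that the two systoles have the same maximum over closed hyperbolic surfaces of a given genus. Akrout and Muetzel \cite[Conjecture 1.4]{am} conjectured that, likewise, $\sigma^h_g=\sigma_g$ for every $g\geq 1$. The case $g=1$ is trivial. They proved the case $g=2$, and in genus $3$ they showed that $1/\sigma_3^h-1/\sigma_3\leq 0.03$. Their method, adapted from \cite[2.C]{gr96}, gives equality only when the available upper and lower bounds on the constants are close enough to each other.

In section \ref{sec:proof} we prove the conjecture, together with its non-orientable counterpart. No estimate on either constant is needed.

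\begin{theorem}\label{thm:main}
For every closed surface $\Sigma$ other than the sphere, $\sigma^h(\Sigma)=\sigma(\Sigma)$.
\end{theorem}

Thus any upper bound on the systole in terms of the area, valid for all metrics on $\Sigma$, holds with the same constant for the homology systole. For example, Li \cite{li} has recently derived from a theorem of Chodosh and Vikman that Loewner's inequality $\sys(S)^2\leq\frac{2}{\sqrt3}\area(S)$ holds for all closed orientable surfaces of positive genus. It follows that it holds for $\sys^h$ as well, which had been obtained in \cite{am} for $g\leq2$ and $g\geq 20$.

The proof rests on the two ideas of \cite{pa12}. A systole is straight, meaning that it admits no shortcuts, and a short separating curve can be lengthened without shortening the curves on either side of it. For hyperbolic metrics the second fact is the length expansion lemma \cite{pa05,pt}, and it costs no area because of the Gauss--Bonnet formula. We prove a substitute for arbitrary metrics, in which a boundary curve is lengthened by cutting slits into the surface. Slits were already used in \cite{am}, where two surfaces are opened along half a systole and glued together. The argument of \cite{pa12} is applied to a maximal surface, which exists by Mumford's compactness theorem. We work instead with a maximal system of disjoint short curves on an arbitrary surface.

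Parlier also shows that on a hyperbolic surface maximizing $\sys^h$, the two systoles coincide. In section \ref{sec:short} we prove a quantitative Riemannian version of this.

\begin{theorem}\label{thm:stab}
Let $\Sigma$ be a closed surface other than the sphere and let $k=2-\chi(\Sigma)$. Every Riemannian metric $S$ on $\Sigma$ satisfies
$$
\left(\frac{\area(S)}{\sys^h(S)^2}\right)^{2}\;\geq\;\sigma(\Sigma)^2+\frac{1}{(100k)^3}\left(1-\frac{\sys(S)}{\sys^h(S)}\right)^{3}.
$$
\end{theorem}

In particular $\sys/\sys^h$ tends to $1$ along every minimizing sequence for $\sigma^h(\Sigma)$. Another consequence is that the inequality $\sigma_{g_1+g_2}\leq\sigma_{g_1}+\sigma_{g_2}$ of \cite[Theorem 1.1]{am} is always strict.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

From now on surfaces are compact and connected and may have boundary. Curves are piecewise smooth, and $\ell$ denotes length. For a surface $M$ with boundary, $\sys(M)$ is the least length of a non-contractible closed curve, curves homotopic to the boundary included.

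Metrics are smooth, with one exception. Gluing two surfaces by an isometry between boundary components produces a metric which is only continuous (use Fermi coordinates as charts along the seam). Such a metric $m$ admits smooth approximations $m'$ with $m\leq m'\leq(1+\eps)m$, so allowing continuous metrics changes neither $\sigma$ nor $\sigma^h$.

We call a surface {\it admissible} if each of its closed curves of length less than $1$ is homologous to a (possibly empty) sum of boundary components. A closed surface $S$ is admissible exactly when $\sys^h(S)\geq1$. Boundary components preserve orientation and have zero intersection number with all closed curves. Hence, on an admissible surface, closed curves of length less than $1$ preserve orientation, and those which are simple and lie in the interior are separating.

We write $M'\preceq M$ if there is an embedding $M'\to M$ which does not increase lengths and which is isotopic, through embeddings, to a diffeomorphism. Such an embedding is a homotopy equivalence, and it matches the homotopy classes of the boundary components of $M'$ with those of $M$. The relation $\preceq$ is transitive, and if $M$ is admissible then so is $M'$.

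We need the following theorem of Freedman, Hass and Scott \cite[Theorem 2.1]{fhs}. A shortest closed curve freely homotopic to a non-contractible simple closed curve is a geodesic which is either simple or the double cover of a one-sided simple closed geodesic. The statement passes from closed surfaces to surfaces with geodesic boundary by doubling, because folding the double onto one half preserves lengths. (The doubled metric is $C^2$, which suffices for their cut and paste argument.) On an admissible surface a one-sided curve has length at least $1$, and a geodesic tangent to a geodesic boundary component coincides with it. So we have the following.

\begin{lemma}\label{lem:fhs}
Let $M$ be admissible with geodesic boundary, and let $c$ be a non-contractible simple closed curve in $M$. If the least length in the free homotopy class of $c$ is at most $1$, then it is attained by a simple closed geodesic, which either is a boundary component or lies in the interior of $M$.
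\end{lemma}

Say that a surface is {\it $\mu$-taut} if each of its boundary components is a geodesic of length $\mu$ and is shortest in its free homotopy class. The next lemma is our replacement for the length expansion lemma.

\begin{lemma}[Expansion]\label{lem:exp}
Let $0<\mu\leq1$ and let $M$ be an admissible surface with non-empty boundary which is neither a disk nor an annulus. Suppose that all boundary components of $M$ have length less than $\mu$, and that at most one of them is not geodesic. Then for every $\eps>0$ there is a $\mu$-taut surface $M'\preceq M$ with $\area(M')<\area(M)+\eps$.
\end{lemma}

\begin{proof}[Proof of lemma \ref{lem:exp}]
We treat the boundary components one at a time, starting with the non-geodesic one if there is one. So let $b$ be a boundary component with $\ell(b)<\mu$, all the others being geodesic. We construct $M'\preceq M$, with an arbitrarily small increase in area, such that the component corresponding to $b$ is a geodesic of length $\mu$ which is shortest in its class, and such that the embedding $M'\to M$ is an isometry near the other components. This is enough. Indeed, a component which has already been treated keeps its length, and it remains shortest in its class because the embedding does not increase lengths.

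We first cut slits which make all curves homotopic to $b$ long. As $M$ is neither a disk nor an annulus, it contains a properly embedded arc with both endpoints on $b$ which is not homotopic into $b$ with endpoints fixed. (Take a non-separating arc if $M$ is not planar, and otherwise an arc separating two other boundary components.) Thicken this arc to a rectangle $R=[0,1]\times[-2,2]$ which meets $\partial M$ exactly in its two horizontal sides.

Every closed curve $\gamma$ homotopic to $b$ contains a path in $R$ joining the two vertical sides. To see this, pass to the universal cover, and take a lift $\tilde b$ of $b$ and a lift $\tilde R$ of $R$ with its lower side on $\tilde b$. By the choice of the arc, the upper side of $\tilde R$ lies on a different lift of $b$. So the compact set $\tilde R$ separates the universal cover into two components, one along each vertical side, and each of them contains one end of $\tilde b$. Some lift of $\gamma$ follows $\tilde b$ at bounded distance. It visits both components, and therefore crosses $\tilde R$.

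For an integer $N$, set $x_j=j/(N+1)$ for $j=1,\dots,N$, and consider the slits
$$
\{x_j\}\times[-1,2]\quad (j \text{ odd}),\qquad\qquad \{x_j\}\times[-2,1]\quad (j\text{ even}).
$$
Let $d>0$ be the distance in $M$ between $[0,1]\times[1,2]$ and $[0,1]\times[-2,-1]$. A path which crosses $R$ and avoids the slits travels between these two sets at least $N-1$ times. Fix $N$ with $(N-1)d>\mu$. By shrinking the vertical segments of $R$ near each $x_j$, we obtain a smooth family of embeddings $\phi_t\colon M\to M$, $t\in[0,1]$, equal to the identity outside $R$, such that $\phi_0$ is the identity and $\phi_1(M)$ avoids the slits. Every curve in $\phi_1(M)$ homotopic to $b$ then has length at least $(N-1)d>\mu$.

We now stop this isotopy at the right moment. Let $m$ be the metric of $M$ and put $m_t=\phi_t^*m$. Choose a metric $m_*$ on $M$ which is a product near $b$ and satisfies $m_*\geq m_t$ for all $t$. Choose a curve $b_0$ in the interior of $M$, parallel to $b$, of $m$-length less than $\mu$. Let $U$ be a collar of $b$ whose closure misses $b_0$ and the other boundary components, and whose $m_*$-area is less than $\eps$. Let $\psi\colon M\to[0,1]$ be smooth, supported in $U$ and equal to $1$ near $b$, and set
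$$
\hat m_t=(1-\psi)\,m_t+\psi\, m_* .
$$
Then $m_t\leq\hat m_t\leq m_*$. So $\phi_t$ shows that $(M,\hat m_t)\preceq(M,m)$, and the area of $\hat m_t$ is less than $\area(\phi_t(M))+\eps\leq\area(M)+\eps$. Moreover $(M,\hat m_t)$ has geodesic boundary, and $\hat m_t=m$ near the components other than $b$.

Let $L(t)$ be the least $\hat m_t$-length of a curve homotopic to $b$. The metrics depend continuously on $t$, so $L$ is continuous. The curve $b_0$ shows that $L(0)<\mu$, and $L(1)>\mu$ because $\hat m_1\geq m_1$. Choose $t$ with $L(t)=\mu$. By lemma \ref{lem:fhs}, there is a simple closed geodesic $b'$ of $(M,\hat m_t)$ of length $\mu$ which is homotopic to $b$. It is not one of the other boundary components, as $M$ is not an annulus. Hence either $b'=b$, or $b'$ lies in the interior and bounds an annulus together with $b$ \cite{ep}. Removing this annulus from $(M,\hat m_t)$ gives the required surface $M'$.
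\end{proof}

The second ingredient is the straightness of systoles (compare \cite{gr83,pa12}), which we need for boundary curves. In the next two lemmas, metrics need only be continuous.

\begin{lemma}\label{lem:straight}
Let $M$ be a surface other than a disk, and let $b$ be a boundary component with $\ell(b)\leq\sys(M)$. Let $a$ be a path in $M$ with endpoints on $b$, and let $c$ be a shortest arc of $b$ with the same endpoints. Then $\ell(c)\leq\ell(a)$. If moreover $\ell(a)<\frac12\ell(b)$, then $a$ is homotopic to $c$ with endpoints fixed.
\end{lemma}

\begin{proof}[Proof of lemma \ref{lem:straight}]
Let $c'$ be the arc of $b$ complementary to $c$. If $\ell(a)<\ell(c)$, the closed curves $a\cup c$ and $a\cup c'$ are both shorter than $b$, so both are contractible. Then $b$ is contractible and $M$ is a disk, which is excluded. If $\ell(a)<\frac12\ell(b)$, then $a\cup c$ is shorter than $b$ and so is contractible.
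\end{proof}

Straightness lets us glue without creating short curves. For the homotopy systole, this is essentially the argument used for \cite[Theorem 1.1]{am}.

\begin{lemma}\label{lem:glue}
Let $M_1$ and $M_2$ be admissible surfaces, neither of them a disk, with $\sys(M_i)\geq\mu$. Let $M$ be obtained by gluing a boundary component of $M_1$ isometrically to one of $M_2$, both of length $\mu$. Then $M$ is admissible and $\sys(M)\geq\mu$.
\end{lemma}

\begin{proof}[Proof of lemma \ref{lem:glue}]
Let $b\subset M$ be the seam. It is homologous to the sum of the other boundary components of $M_1$, which are boundary components of $M$. So both conclusions are clear for closed curves which avoid $b$. Let $\gamma$ be any other closed curve. The assumptions made on its length below are strict inequalities, so after a small perturbation we may suppose that $\gamma$ is transverse to $b$. It then consists of finitely many arcs lying alternately in $M_1$ and $M_2$.

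Let $\gamma_1\subset M_1$ be the closed curve obtained by replacing each arc of $\gamma$ in $M_2$ by a shortest arc of $b$ with the same endpoints, and define $\gamma_2\subset M_2$ symmetrically. By lemma \ref{lem:straight}, $\ell(\gamma_i)\leq\ell(\gamma)$ for $i=1,2$.

Suppose $\ell(\gamma)<\mu$. The arcs of $\gamma$ on one side, say in $M_2$, have total length less than $\mu/2$. By lemma \ref{lem:straight}, $\gamma$ is homotopic to $\gamma_1$. The latter is contractible since $\ell(\gamma_1)<\sys(M_1)$. Thus $\sys(M)\geq\mu$.

Suppose $\ell(\gamma)<1$. Then each $\gamma_i$ is homologous to a sum of boundary components of $M_i$. Modulo $2$, the chain $\gamma+\gamma_1+\gamma_2$ is a cycle contained in $b$. Hence $\gamma$ is homologous to a sum of boundary components of $M$.
\end{proof}

It remains to decide where to cut. Let $S$ be a Riemannian metric on $\Sigma$ with $\sys^h(S)=1$, let $k=2-\chi(\Sigma)=\dim H_1(\Sigma;\Z/2\Z)$, and let $0<\mu\leq1$. A {\it $\mu$-system} is a non-empty finite set $\Delta$ of disjoint simple closed geodesics of $S$, each of length less than $\mu$, such that none of the {\it pieces} obtained by cutting $S$ along $\Delta$ is a disk or an annulus. If $\sys(S)<\mu$, then a shortest non-contractible curve is a separating simple closed geodesic, and it forms a $\mu$-system by itself.

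Each piece $M$ is admissible, because a cycle in $M$ which bounds in $S$ is homologous in $M$ to a cycle in $\partial M$. All curves of $\Delta$ are separating, so the pieces are the vertices of a tree whose edges are the curves of $\Delta$. Accordingly, $\Sigma$ is the connected sum of the closed surfaces obtained by capping off the pieces with disks. A piece with at most two boundary components is not planar, so there are at most $k$ such pieces. In a tree with $e\geq1$ edges, counting degrees shows that at least $(e+3)/2$ vertices have degree at most $2$. Therefore
\begin{equation}\label{eq:count}
|\Delta|<2k .
\end{equation}
In particular every $\mu$-system is contained in one which is maximal for inclusion.

\begin{lemma}\label{lem:max}
Let $M$ be a piece of a maximal $\mu$-system and let $0<\lambda\leq\mu$. If $M'\preceq M$ is $\lambda$-taut, then $\sys(M')\geq\lambda$.
\end{lemma}

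\begin{proof}[Proof of lemma \ref{lem:max}]
Suppose that a shortest non-contractible closed curve of $M'$ has length less than $\lambda$. This curve is simple, for otherwise it would split into two shorter loops, one of them non-contractible. By tautness it is not homotopic to a boundary component. Its image in $M$ is thus a non-contractible simple closed curve of length less than $\mu$ which is not homotopic to a boundary component. Lemma \ref{lem:fhs} provides a simple closed geodesic $\delta$ in the interior of $M$ with the same properties. Since $M$ is admissible, $\delta$ separates $M$. Neither side is a disk, as $\delta$ is non-contractible, and neither is an annulus, as $\delta$ is not homotopic to a boundary component. So $\delta$ can be added to the system, contradicting maximality.
\end{proof}

\begin{proposition}\label{prop:assemble}
Let $\Delta$ be a maximal $\mu$-system, and for each piece $M$ let $M'\preceq M$ be $\mu$-taut. Then there is a continuous metric $S'$ on $\Sigma$ with
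$$
\area(S')=\sum_M\area(M'),\qquad \sys(S')\geq\mu,\qquad \sys^h(S')\geq1 .
$$
\end{proposition}

\begin{proof}
Each $M'$ is admissible and is not a disk. Its boundary components have length $\mu$, and $\sys(M')\geq\mu$ by lemma \ref{lem:max}. Glue these surfaces to one another according to the tree of $\Delta$, one edge at a time. Because the graph is a tree, each step joins two distinct connected surfaces along a single curve, and lemma \ref{lem:glue} applies. The result $S'$ is closed and admissible, and $\sys(S')\geq\mu$. It is the connected sum of the capped pieces, so it is diffeomorphic to $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We must show that $\area(S)\geq\sigma(\Sigma)$ for every metric $S$ on $\Sigma$ with $\sys^h(S)=1$. This is clear if $\sys(S)=1$. Otherwise choose a maximal $1$-system and $\eps>0$. Apply lemma \ref{lem:exp} with $\mu=1$ to each of the at most $2k$ pieces, and then proposition \ref{prop:assemble}. We obtain a metric $S'$ on $\Sigma$ with $\sys(S')\geq1$, so
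$$
\sigma(\Sigma)\leq\area(S')\leq\area(S)+2k\eps .
$$
As $\eps$ is arbitrary, $\sigma(\Sigma)\leq\sigma^h(\Sigma)$. The reverse inequality follows from $\sys\leq\sys^h$.
\end{proof}

\section{Surfaces with a short separating curve}\label{sec:short}

In the construction above, the room available to lengthen a separating curve was spent on slits, which have no area. To prove Theorem \ref{thm:stab} we use some of it to remove a region whose area is bounded from below. The difficulty is that nothing is known about the curvature, so that small metric balls may have very long boundary.

\begin{lemma}\label{lem:trim}
Let $F$ be a surface of area $A$, other than a disk, whose boundary is a single curve $b$ of length $\lambda\leq\sys(F)$. For $0<r\leq\lambda/12$, there is a smooth simple closed curve of length less than $\lambda+12r$ which, together with $b$, bounds an annulus of area at least $\lambda r^3/(4A)$.
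\end{lemma}

\begin{proof}[Proof of lemma \ref{lem:trim}]
Let $\rho$ be the distance to $b$, and let $V=\{\rho<\lambda/4\}$. Any loop in $V$ based on $b$ is homotopic in $F$ to a loop in $b$. Indeed, if we divide it into very short arcs and join the division points to $b$ by shortest paths, it becomes a product of paths of length less than $\lambda/2$ with endpoints on $b$, and lemma \ref{lem:straight} applies to each of them.

Let $P\subset V$ be a compact connected subsurface containing a neighborhood of $b$, and let $\hat P$ be the union of $P$ with those complementary components which are disks. Then $\pi_1(\hat P)$ injects in $\pi_1(F)$ and is a quotient of $\pi_1(P)$, so it is generated by $b$. Thus $\hat P$ is an annulus. Its second boundary component is a component of $\partial P$, and has length at least $\lambda$.

By smoothing $\frac32\rho$ away from $b$, we find a smooth function $f\geq\rho$ which equals $\frac32\rho$ near $b$ and satisfies $|\nabla f|\leq2$. For a regular value $t\in(0,\lambda/4)$, let $N_t\subset V$ be the component of $\{f\leq t\}$ containing $b$. Let $c_t\subset\{f=t\}$ be the second boundary component of the annulus $\hat N_t$. If $s<t$, then $c_s\subset\hat N_t$. If $s>t$, then $c_s$ is disjoint from $N_t$ and non-contractible, so it lies outside $\hat N_t$.

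By the coarea formula, there is a regular value $t\in(r,2r)$ with $\ell(c_t)\leq 2A/r$. Put $B=\hat N_t$. As $\ell(c_s)\geq\lambda$ for almost every $s\in(0,\lambda/4)$, the coarea formula also gives
\begin{equation}\label{eq:areas}
\area(B)\geq\frac{\lambda t}{2}\geq\frac{\lambda r}{2},\qquad
\area(F\setminus B)\geq\frac{\lambda}{2}\Big(\frac\lambda4-t\Big)\geq\frac{\lambda r}{2}.
\end{equation}
In particular $A\geq r^2$, so $n=\lceil A/r^2\rceil$ is at most $2A/r^2$.

Divide $c_t$ into $n$ arcs of length at most $2r$. Join each division point to $b$ by a path of length less than $2r$, and choose these paths in general position. They lie in $V$. The $i$-th arc and the two paths at its endpoints form a path $p_i$ from $b$ to $b$ of length less than $6r$. Let $P_i\subset V$ be a regular neighborhood of the graph $b\cup p_i$, with smooth boundary, so thin that $\partial P_i\setminus b$ has length less than $\lambda+12r$. It suffices to show that one of the annuli $\hat P_i$ has area at least $\lambda r^3/(4A)$.

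Triangulate $F$ so that all the curves involved are unions of edges, and consider chains with coefficients in $\Z/2\Z$, relative to $b$. Since $H_1(\hat P_i,b)=0$, the path $p_i$ is the boundary of a $2$-chain $D_i$ contained in $\hat P_i$. Each connecting path occurs twice in $\sum p_i$, so $\sum D_i$ has boundary $c_t$. As $F$ is connected, the only $2$-chains with this boundary are $B$ and the closure of $F\setminus B$. Hence the annuli $\hat P_i$ cover one of these two sets. By \eqref{eq:areas}, one of the annuli has area at least $\lambda r/(2n)\geq\lambda r^3/(4A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Normalize so that $\sys^h(S)=1$, and put $A=\area(S)$ and $\eta=1-\sys(S)$. We may assume that $\eta>0$.

We begin by finding a gap among the lengths of short curves. For $j=0,\dots,2k$, set
$$
\mu_j=1-\frac\eta2+\frac{j\eta}{4k}\in\Big[\frac12,1\Big].
$$
Since $\sys(S)<\mu_0$, there is a maximal $\mu_0$-system $\Delta_0$. Inductively, extend $\Delta_j$ to a maximal $\mu_{j+1}$-system $\Delta_{j+1}$. By \eqref{eq:count}, $\Delta_j=\Delta_{j+1}$ for some $j$. Call this system $\Delta$, and put
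$$
\lambda=\mu_j,\qquad \mu=\mu_{j+1},\qquad r=\frac{\mu-\lambda}{12}=\frac{\eta}{48k}\leq\frac{\lambda}{12}.
$$
Then $\Delta$ is a maximal $\mu$-system all of whose curves have length less than $\lambda$.

Fix $\eps>0$, and let $F$ be a piece corresponding to a leaf of the tree, so that $\partial F$ is connected. Lemma \ref{lem:exp} gives a $\lambda$-taut surface $F_1\preceq F$ with $\area(F_1)<\area(F)+\eps\leq A+\eps$, and $\sys(F_1)\geq\lambda$ by lemma \ref{lem:max}. Remove from $F_1$ the annulus provided by lemma \ref{lem:trim}. What remains is a surface $F_2\preceq F_1$ whose boundary has length less than $\mu$. As $\lambda\geq\frac12$, we have
$$
\area(F_2)\leq\area(F)+\eps-\frac{r^3}{8(A+\eps)} .
$$
Now apply lemma \ref{lem:exp}, with the value $\mu$, to $F_2$ and to all pieces other than $F$. Proposition \ref{prop:assemble} yields a metric $S'$ on $\Sigma$ with $\sys^h(S')\geq1$ and
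$$
\area(S')\leq A+(2k+1)\eps-\frac{r^3}{8(A+\eps)} .
$$
By Theorem \ref{thm:main}, $\area(S')\geq\sigma(\Sigma)$. Letting $\eps$ tend to $0$, we get $A-\sigma(\Sigma)\geq r^3/(8A)$, and hence
$$
A^2-\sigma(\Sigma)^2\geq A\big(A-\sigma(\Sigma)\big)\geq\frac{r^3}{8}=\Big(\frac{\eta}{96k}\Big)^3 . \qedhere
$$
\end{proof}

By approximation, Theorem \ref{thm:stab} also holds for continuous metrics. We apply it to surfaces with a thin neck.

\begin{corollary}\label{cor:sum}
Let $\Sigma_1$ and $\Sigma_2$ be closed surfaces, neither of them a sphere, and let $k=2-\chi(\Sigma_1\#\Sigma_2)$. Then
$$
\sigma(\Sigma_1\#\Sigma_2)^2\leq\big(\sigma(\Sigma_1)+\sigma(\Sigma_2)\big)^2-\frac{1}{(100k)^3}.
$$
In particular $\sigma(\Sigma_1\#\Sigma_2)<\sigma(\Sigma_1)+\sigma(\Sigma_2)$.
\end{corollary}

\begin{proof}
Let $S_i$ be any metric on $\Sigma_i$ with $\sys(S_i)=1$. For small $\eps>0$, remove from each $S_i$ a metric disk of circumference $\eps$, and glue the two boundary curves to obtain a surface $S$. The seam is non-contractible, so $\sys(S)\leq\eps$.

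Let $\gamma$ be a homologically non-trivial closed curve of $S$, which we may take transverse to the seam. If it avoids the seam, it is non-trivial in $S_1$ or $S_2$ and has length at least $1$. Otherwise the seam cuts it into arcs, and we close up each of them by an arc of the seam. The seam is trivial in homology, so the resulting closed curves add up to the class of $\gamma$. One of them is therefore homologically non-trivial in $S_1$ or $S_2$, which gives $\ell(\gamma)\geq1-\eps$. Thus $\sys^h(S)\geq1-\eps$.

Applying Theorem \ref{thm:stab} to $S$ and letting $\eps$ tend to $0$, we find
$$
\big(\area(S_1)+\area(S_2)\big)^2\geq\sigma(\Sigma_1\#\Sigma_2)^2+\frac{1}{(100k)^3}.
$$
It remains to take the infimum over $S_1$ and $S_2$.
\end{proof}

\begin{remark}
The same surfaces show that Theorem \ref{thm:main} fails within a fixed conformal class. For fixed $S_1$ and $S_2$, the ratio $\area(S)/\sys^h(S)^2$ stays bounded as $\eps$ tends to $0$. On the other hand, $S$ contains an annulus parallel to the seam whose conformal modulus tends to infinity. By the length-area inequality, $\area/\sys^2$ is at least this modulus for every metric conformal to $S$.
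\end{remark}

Finally, Akrout and Muetzel proved that $\sigma^h_g\leq\sigma^h_{g+1}+\frac1\pi$ for all $g\geq 1$ \cite[Theorem 1.2]{am}. Combining this with Theorem \ref{thm:main}, corollary \ref{cor:sum} and Loewner's value $\sigma_1=\frac{\sqrt3}{2}$ gives the following.

\begin{proposition}
For all $g\geq1$, $\ -\dfrac1\pi\leq\sigma_{g+1}-\sigma_g<\dfrac{\sqrt3}{2}$.
\end{proposition}

They also ask whether $\sigma_g$ and $\sigma^h_g$ increase with $g$. Theorem \ref{thm:main} shows that these are one and the same question, but does not answer it. We have made no attempt to optimize Theorem \ref{thm:stab}, and it would be interesting to know the best exponent of $1-\sys/\sys^h$ there, as well as the true dependence on $k$.

\end{document}
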